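\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\STAB}{STAB}
\DeclareMathOperator{\FRAC}{FRAC}
\DeclareMathOperator{\NB}{NB}
\DeclareMathOperator{\OW}{OW}
\DeclareMathOperator{\LS}{LS}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[SDP-operator, planar graphs and odd wheels]{Lov\'asz-Schrijver SDP-operator,\\ planar graphs and odd wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $\LS_+$-perfect if one round of the Lov\'asz-Schrijver semidefinite operator turns its edge relaxation into its stable set polytope. Bianchi, Escalante, Nasini and Tun\c{c}el conjectured that this happens only when all facets of the polytope come from near-bipartite subgraphs. We prove the conjecture for all planar graphs. More precisely, a planar graph is $\LS_+$-perfect if and only if its stable set polytope is described by edge, odd cycle and odd wheel inequalities. We also characterize these graphs by three families of forbidden $t$-minors.
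\end{abstract}

\maketitle

\section{Introduction}

Perfect graphs can be described in three very different ways. They are the graphs whose theta body equals the stable set polytope $\STAB(G)$ \cite{GLS}, the graphs for which clique inequalities suffice to describe $\STAB(G)$ \cite{Chvatal}, and the graphs with no odd hole and no odd antihole \cite{CRST}. Thus the exactness of a semidefinite relaxation is explained both by a list of inequalities and by a list of forbidden subgraphs.

Lov\'asz and Schrijver \cite{LS} introduced a semidefinite relaxation $\LS_+(G)$ that is stronger than the theta body. A graph is \emph{$\LS_+$-perfect} if $\LS_+(G)=\STAB(G)$, and it is a long-standing problem to describe these graphs in similar terms. A graph is \emph{near-bipartite} if the non-neighbours of each node induce a bipartite graph \cite{Shepherd}. Let $\NB(G)$ be the set of vectors whose restriction to every near-bipartite induced subgraph $G'$ lies in $\STAB(G')$. By \cite{LS},
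\begin{equation}\label{chain}
\STAB(G)\subseteq \LS_+(G)\subseteq \NB(G).
\end{equation}
The following statement is known as the $\LS_+$-Perfect Graph Conjecture.

\begin{conjecture}[Bianchi, Escalante, Nasini and Tun\c{c}el \cite{BENT}]\label{conj}
Every $\LS_+$-perfect graph $G$ satisfies $\STAB(G)=\NB(G)$.
\end{conjecture}

It was proved in \cite{BENT} for graphs whose only facet besides the clique and nonnegativity constraints has full support. It has since been verified for webs \cite{EN}, line graphs \cite{ENW}, claw-free graphs \cite{BENW} and several classes defined by clique cutsets \cite{Wagler}. These proofs largely rest on prior knowledge of the facets, or on a decomposition theorem for the class.

We prove the conjecture for planar graphs. Here the stable set problem is NP-hard and no description of the facets is available. Let $\OW(G)$ be the relaxation given by edge, odd cycle and odd wheel inequalities. This polytope, $t$-minors and the three families of \emph{obstructions} are defined in Section~\ref{sec:def}.

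\begin{theorem}\label{main}
For every planar graph $G$, the following are equivalent:
\begin{enumerate}
\item $\LS_+(G)=\STAB(G)$;
\item $\STAB(G)=\NB(G)$;
\item $\STAB(G)=\OW(G)$;
\item no $t$-minor of $G$ is an obstruction.
\end{enumerate}
\end{theorem}

So on planar graphs $\LS_+$-perfection has both a polyhedral and a combinatorial characterization. We do not settle Conjecture~\ref{conj} for arbitrary graphs. The closest earlier result on planar graphs that we know of is due to Benchetrit and Bruhn \cite{BB}, who determined when clique and odd cycle inequalities suffice for a plane triangulation.

Instead of facets of $\STAB(G)$, we study a fractional vertex of $\OW(G)$ in a smallest counterexample. This idea, and the dimension count that goes with it, come from Lehman's work on minimally nonideal matrices \cite{Lehman,Seymour}. The count does not apply directly, because a tight odd cycle may contain tight edges and a tight wheel may contain tight triangles. Most of the proof is spent on these two situations.

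Section~\ref{sec:def} contains definitions and preliminary facts. In Section~\ref{sec:structure} we describe the stable set polytope of planar graphs without obstructions, and in Section~\ref{sec:conj} we deduce Theorem~\ref{main}. The proofs involving the $\LS_+$-operator are postponed to Section~\ref{sec:operator}. Section~\ref{sec:concl} gives some consequences.

\section{Definitions and preliminary results}\label{sec:def}

\subsection{Graphs and the stable set polytope}

Graphs are simple, and $\Gamma(v)$ is the set of neighbours of a node $v$. We identify induced subgraphs with their node sets, and sets with their incidence vectors. The length and the parity of a path refer to its edges. A \emph{hole} is an induced cycle of length at least four. An \emph{odd wheel} $(H,h)$ consists of an induced odd cycle $H$, the \emph{rim}, and a node $h$ adjacent to all of $H$, the \emph{hub}. In particular, $K_4$ is an odd wheel.

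The polytope $\FRAC(G)$ is defined by $0\le x\le\one$ and $x_u+x_v\le 1$ for $uv\in E(G)$. To obtain $\OW(G)$ we add
\begin{align*}
x(H)&\le m &&\text{for every induced cycle $H$ of length $2m+1$},\\
x(H)+mx_h&\le m &&\text{for every odd wheel $(H,h)$ with $|H|=2m+1$}.
\end{align*}
Edges, odd cycles and odd wheels are near-bipartite, so $\NB(G)\subseteq\OW(G)$.

Fix $y\in\OW(G)$. An edge, induced odd cycle or odd wheel is \emph{tight} if $y$ satisfies its inequality with equality. The \emph{slack} of an edge $uv$ is $1-y_u-y_v$. An odd cycle inequality says that the slacks along the cycle sum to at least one. As is well known, the same then holds along every odd closed walk.

A \emph{distribution on} $X\subseteq V(G)$ is a probability distribution on the stable subsets of $X$ whose mean is $y|_X$. Suppose that $V(G)=A\cup B$, with no edge between $A\setminus B$ and $B\setminus A$. If two distributions on $A$ and on $B$ induce the same distribution on $A\cap B$, they can be coupled, and so $y\in\STAB(G)$. We call this \emph{gluing}. For cliques $A\cap B$ it is due to Chv\'atal \cite{Chvatal}.

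For an edge $e$ of a cycle $H$ of length $2m+1$, let $S_e$ be the unique stable set of $H$ of size $m$ that misses $e$. It meets every other edge of $H$.

\begin{lemma}\label{unique}
Let $X$ be a clique of size at most four, a tight induced odd cycle or a tight odd wheel. Then there is exactly one distribution on $X$. For a cycle, the mass of $S_e$ is the slack of $e$. For a wheel $(H,h)$, the mass of $\{h\}$ is $y_h$, and the mass of $S_e$ is the slack of $e$ minus $y_h$.
\end{lemma}

\begin{proof}
This is clear for cliques. In the other cases only the listed sets satisfy the tight inequality with equality, and their masses are forced. These masses are nonnegative and sum to one. Their mean agrees with $y$ on the hub and on the sum over each edge of the odd cycle, hence on every node.
\end{proof}

\subsection{The $\LS_+$-operator}

Let $Y$ be a symmetric matrix indexed by $\{0\}\cup V(G)$. For affine functions $f,g$ of $x$, regarded as coefficient vectors, write $Y(f,g)=f^\top Yg$. The cone $M(G)$ consists of those $Y$ for which $Y_{0i}=Y_{ii}$ for all $i$, and
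\begin{equation}\label{cone}
Y(f,g)\ge0\quad\text{for } f\in\{x_i,\,1-x_i\},\quad g\in\{x_j,\,1-x_j,\,1-x_j-x_k\}.
\end{equation}
Here $i,j$ are nodes and $jk$ is an edge. The choice $g=1-x_j$ is redundant if $j$ is not isolated. The set $\LS(G)$ consists of the vectors $(Y_{0i})_{i\in V(G)}$ with $Y\in M(G)$ and $Y_{00}=1$. Requiring $Y$ to be positive semidefinite gives $\LS_+(G)$.

We use two results of \cite{LS}. First, $\LS(G)$ is obtained from $\FRAC(G)$ by adding the odd cycle inequalities. Second, if $G-v$ is bipartite for some node $v$, then $\LS(G)=\STAB(G)$.

\subsection{Graph operations and obstructions}

If $\Gamma(j)$ is stable, the \emph{$t$-contraction} at $j$ identifies $j$ and all its neighbours into one node \cite{GS}. A \emph{$t$-minor} is obtained by node deletions and $t$-contractions. Both operations preserve planarity.

Let $H$ be an odd hole and let $v\notin H$ have at least two neighbours on $H$. These neighbours divide $H$ into paths, the \emph{sectors} of $v$. The number of odd sectors is odd. The \emph{obstructions} are the following graphs.
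\begin{itemize}
\item The \emph{broken wheels}: an odd hole $H$ together with a node that has at least two odd sectors and is not adjacent to all of $H$.
\item The graph $G_7$, obtained from $K_4$ by subdividing once each of the three edges at one node.
\item The \emph{$(\alpha,3)$-partitionable graphs} with $\alpha\ge3$. A graph on $3\alpha+1$ nodes is $(\alpha,3)$-partitionable if, after deleting any one node, it can be partitioned into $\alpha$ triangles and also into three stable sets of size $\alpha$.
\end{itemize}
The square $C_{10}^2$ of the $10$-cycle, which is the pentagonal antiprism, belongs to the last family. By \cite{BHT}, an $(\alpha,3)$-partitionable graph with $\alpha\ge2$ has stability number $\alpha$ and exactly $3\alpha+1$ maximum stable sets. These are linearly independent, and each node lies in $\alpha$ of them.

\section{Planar graphs without obstructions}\label{sec:structure}

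This section is devoted to the following result.

\begin{theorem}\label{structure}
If $G$ is planar and no $t$-minor of $G$ is an obstruction, then $\STAB(G)=\OW(G)$.
\end{theorem}

Throughout the section, $G=(V,E)$ is a counterexample with $n=|V|$ minimum, embedded in the sphere, and $y$ is a vertex of $\OW(G)$ outside $\STAB(G)$.

\subsection{Properties of a smallest counterexample}

By minimality there is a distribution on every proper subset of $V$. In particular, all entries of $y$ are positive. Lemma~\ref{unique} and gluing give:
\begin{itemize}
\item[(P1)] If $X$ is a clique (possibly empty), a tight induced odd cycle or a tight odd wheel, then $G-X$ is nonempty and connected.
\end{itemize}
Hence $G$ is connected and all entries of $y$ are less than one. Moreover, every triangle and every tight induced odd cycle bounds a face, and $G$ contains no $K_4$. For any odd wheel $(H,h)$, the triangles at $h$ are faces, so $\Gamma(h)=H$. Since $G$ contains no broken wheel, we obtain:
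\begin{itemize}
\item[(P2)] If $v$ is adjacent to three consecutive nodes of an odd hole $H$, then $\Gamma(v)=H$.
\end{itemize}

A \emph{basis} is a set of $n$ linearly independent tight inequalities of $\OW(G)$.

\begin{lemma}\label{count}
Let $\emptyset\ne U\subsetneq V$, and suppose that exactly $d$ members of a basis involve a node of $U$. Then some distribution on $V\setminus U$ uses at most $d-|U|+1$ stable sets.
\end{lemma}

\begin{proof}
The sets used by a distribution on $V\setminus U$ satisfy the other $n-d$ members of the basis with equality. So they lie in an affine space of dimension $d-|U|$, and Carath\'eodory's theorem applies.
\end{proof}

\begin{lemma}\label{star}
Every node is incident with an edge that is not tight.
\end{lemma}

\begin{proof}
Suppose that all edges at $j$ are tight. Since $y>0$, no tight edge lies in a triangle, so $\Gamma(j)$ is stable. Let $G'$ be the $t$-contraction at $j$, with new node $u$. Define $y'$ by $y'_u=1-y_j$ and $y'=y$ elsewhere. A stable set of $G'$ lifts to $G$, by replacing $u$ with $\Gamma(j)$ or, if $u$ is absent, by adding $j$. Thus $y'\notin\STAB(G')=\OW(G')$.

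Clearly $y'\in\FRAC(G')$, and odd cycles of $G'$ lift to odd closed walks with the same total slack. So $y'$ violates the inequality of an odd wheel $(H,h)$, which contains $u$. No single node of $\Gamma(j)$ is adjacent to all neighbours of $u$ in this wheel, since otherwise $y\notin\OW(G)$.

Suppose that $|H|\ge5$ and $u\in H$, with neighbours $p,q$ on $H$. If some $v\in\Gamma(j)$ is adjacent to $p$ and $q$, replace $u$ in $H$ by $v$, which is not adjacent to $h$. Otherwise replace $u$ by a path $v_1,j,v_2$ with $v_1\in\Gamma(p)$ and $v_2\in\Gamma(q)$. In both cases the new hole and $h$ contradict (P2).

We may therefore assume that $u=h$. The sets $\Gamma(v)\cap H$, for $v\in\Gamma(j)$, are proper subsets of $H$ that cover $H$. Each is an interval of $H$. Indeed, two nodes of $H$ outside $\Gamma(v)$ are joined by a path through $(\Gamma(j)\setminus\{v\})\cup\{j\}$, which lies on the same side of $H$ as $v$ and cannot cross a path through $v$. By (P2), each interval has at most two nodes.

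Suppose that some interval is an edge. We claim that there are consecutive nodes $p,q,r$ of $H$ and $v_1,v_2\in\Gamma(j)$ such that the interval of $v_1$ is $\{p,q\}$ and that of $v_2$ is $\{r\}$ or $\{q,r\}$. Otherwise, whenever an edge is an interval, so is the edge two steps further on. As $|H|$ is odd, all edges are then intervals, and the claim holds after all. Now $H-q$ and $v_1,j,v_2$ form an odd hole. On it, $q$ has the odd sectors $pv_1$ and $H-q$, and $q$ is not adjacent to $j$. This is a broken wheel.

So all nonempty intervals are single nodes. Keep only $H$, $j$, and three neighbours of $j$ attached to three consecutive nodes of $H$. Shortening the rest of $H$ by $t$-contractions gives $G_7$, a contradiction.
\end{proof}

\subsection{Tight odd wheels}

\begin{lemma}\label{nowheel}
No odd wheel is tight.
\end{lemma}

We prove this through a series of claims. Suppose that $W=(H,h)$ is a tight odd wheel, where $|H|\ge5$, and put $C=V\setminus W$. By (P1), $C$ is connected. It lies in the disk bounded by $H$ that does not contain $h$. Thus two paths through $C$ whose ends alternate around $H$ must meet.

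\begin{claim}\label{dominate}
Every rim node has a neighbour in $C$.
\end{claim}

\begin{proof}
Suppose that $v\in H$ has none. By (P2), the only odd hole through $v$ is $H$. Neither $H$ nor an edge at $v$ is tight. So the only inequalities involving $v$ that can be tight belong to $W$ and to two triangles. By Lemma~\ref{count}, some distribution on $V-v$ uses at most three sets. As $y>0$, each of them meets every triangle of $G-v$, so these triangles are tight. By Lemma~\ref{unique}, at most two sets $S_e$ then have positive mass on $W$. They do not cover $H$, contrary to $y>0$.
\end{proof}

No $z\in C$ is adjacent to all of $H$. Otherwise $C=\{z\}$, and the wheel $(H,z)$ gives $y_z\le y_h$. Adding $z$ to part of the mass of $\{h\}$ would show that $y\in\STAB(G)$.

Let $Z$ be the set of nodes of $C$ with at least two rim neighbours. Each $z\in Z$ has exactly one odd sector. By (P2), applied to $h$, this sector is a single edge, which we call $e(z)$. The other sectors are even, so $z$ has no neighbour in $S_{e(z)}$. The two faces at $e(z)$ are the triangles through $h$ and $z$. In particular, the map $z\mapsto e(z)$ is injective.

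For $z\in Z$ and $D\subseteq C-z$, a \emph{connector in $D$} is an induced path $h,w,x_1,\dots,x_k,z$ such that $w\in S_{e(z)}$, all $x_i$ lie in $D$, and none of $x_2,\dots,x_k$ has a neighbour in $S_{e(z)}$. Necessarily $k\ge1$.

\begin{claim}\label{kempe}
Let $z\in Z$, and let $D_1,D_2$ partition $C-z$ into nonempty sets with no edge between them. Then there is an odd connector in one of them and an even connector in the other.
\end{claim}

\begin{proof}
Write $e=e(z)$, and let $\sigma$ be the mass of $S_e$ on $W$. In a distribution on $W\cup\{z\}$, the node $z$ occurs only with $\{h\}$ or with $S_e$. Hence the distribution is determined by the probability $\theta$ that $h$ and $z$ both occur, and
\[
\max\{0,y_z-\sigma\}\le\theta\le\min\{y_z,y_h\}.
\]
The values of $\theta$ attained by distributions on $W\cup\{z\}\cup D_t$ form a nonempty closed interval $I_t$. Since gluing is impossible, we may assume that $\max I_1<\min I_2$.

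Take a distribution attaining $\max I_1$. It uses a set $S$ containing $h$ but not $z$, and a set $T\supseteq S_e\cup\{z\}$. Suppose that the component of $z$ in the bipartite graph $S\triangle T$ misses $h$. Then it misses $W$, and exchanging it between $S$ and $T$ on a small mass increases $\theta$. So the component contains $h$. A shortest path from $h$ to $z$ in it is an odd connector in $D_1$.

A distribution attaining $\min I_2$ uses a set $S\supseteq\{h,z\}$ and a set $T\supseteq S_e$ with $z\notin T$. The same exchange would now decrease $\theta$, and we obtain an even connector in $D_2$.
\end{proof}

\begin{claim}\label{two}
The only rim neighbours of $z\in Z$ are the ends of $e(z)$.
\end{claim}

\begin{proof}
Otherwise $z$ has at least two even sectors. Each bounds, together with $z$, a region of the disk. Every node of $C-z$ lies in one of these regions, and each region contains a node by Claim~\ref{dominate}. By Claim~\ref{kempe}, there are an odd connector $Q_1$ and an even connector $Q_2$ in different regions. Their rim nodes $w_1,w_2$ are inner nodes of the corresponding sectors, so $Q_1\cup Q_2$ is an odd hole.

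Write $e(z)=pv$, where $p$ is not on the sector containing $w_1$. Then $Q_1\cup\{p\}$ is an odd hole, and $v$ is adjacent to $h,p,z$. By (P2), $\Gamma(v)=Q_1\cup\{p\}$. Now $v$ and $Q_1\cup Q_2$ contradict (P2).
\end{proof}

If $w\in H$ and $\Gamma(w)$ is an odd hole, we call $\Gamma(w)\cap C$ the \emph{cap} of $w$. It is an odd path whose ends are the nodes of $Z$ on the two rim edges at $w$. Its inner nodes have $w$ as their only rim neighbour.

An \emph{ear} is an induced path through $C$ joining two nonadjacent rim nodes. An arc of $H$ between these nodes is \emph{free} if its interior has no neighbour in the interior of the ear. We shall repeatedly use two facts.
\begin{itemize}
\item[(E1)] An ear has the same parity as any free arc.
\item[(E2)] If an odd ear starts with $p,z$, where $z\in Z$ and $e(z)=pw$, then its interior is the cap of $w$. In particular, its last inner node lies in $Z$.
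\end{itemize}
Both follow from (P2). For (E1), apply it to $h$ and the hole formed by the ear and the arc. For (E2), apply it to $w$ and the hole formed by the ear and $h$.

\begin{claim}\label{clique}
The rim neighbours of a connected subset of $C\setminus Z$ form a clique.
\end{claim}

\begin{proof}
Otherwise there is an ear that avoids $Z$. Take a shortest one, with ends $p,q$. By minimality, any other rim node with a neighbour in its interior is adjacent to both $p$ and $q$. The two arcs have different parities, so by (E1) such a node $w$ exists. The arc avoiding $w$ is odd and free, so the ear and $h$ form an odd hole. By (P2), $w$ is adjacent to the first inner node of the ear. That node lies in $Z$, a contradiction.
\end{proof}

A \emph{link} is an induced path in $C$ with distinct ends in $Z$ and no inner node in $Z$.

\begin{claim}\label{link}
Let $Q$ be a link from $z$ to $z'$, and let $K$ be the set of rim neighbours of its inner nodes. If $K\ne e(z)$ and $K\ne e(z')$, then $Q$ is a cap.
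\end{claim}

\begin{proof}
Deleting the edges $e(z)=r_0r'_0$ and $e(z')=r_\ell r'_{\ell'}$ from $H$ leaves paths $R=r_0\dots r_\ell$ and $R'=r'_0\dots r'_{\ell'}$, with $\ell+\ell'$ odd. By Claim~\ref{clique} and the hypothesis, $K$ is a clique contained in one of them. We first show the following statement, which also holds with $R,R'$ or $z,z'$ interchanged.
\begin{itemize}
\item[($*$)] Let $r_j\in K$ be nonadjacent to $r'_0$, and let $x$ be the first neighbour of $r_j$ on $Q$. Then $j$ and the distance from $z$ to $x$ on $Q$ are even.
\end{itemize}
The ear $r'_0,z,\dots,x,r_j$ is even by (E2), because $x\notin Z$. If $j<\ell$ and $r_{j+1}$ had a neighbour $x'$ before $x$, the disjoint paths $r_0,z,\dots,x',r_{j+1}$ and $r_j,x,\dots,z',r'_{\ell'}$ would have alternating ends. So the arc from $r_j$ to $r'_0$ that avoids $r_0$ is free. Its length $|H|-j-1$ is even by (E1), and ($*$) follows.

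Suppose that $e(z)$ and $e(z')$ meet, say $\ell'=0$. Then $\ell\ge3$ is odd. By ($*$), applied from both ends, $K$ contains no inner node of $R$. So $K$ has at most one node. If $K=\{r_\ell\}$, follow $Q$ from $z$ to the first neighbour of $r_\ell$. This gives an ear from $r_0$ to $r_\ell$ with free arc $R$, contradicting (E1) and (E2). Likewise $K\ne\{r_0\}$. Hence $K\subseteq\{r'_0\}$, the ear $r_0,Q,r_\ell$ is odd by (E1), and $Q$ is a cap by (E2).

Now suppose that $\ell,\ell'\ge1$, with $\ell$ even. By ($*$), applied from both ends, $K\subseteq\{r_j\}$ for some even $j$. By symmetry we may assume that $r_0\notin K$. The ear $r_0,Q,r'_{\ell'}$ is even by (E2), since $r'_0$ is not adjacent to $z'$. So $Q$ is even, and $Q\cup R'$ is an odd hole.

If $K=\{r_j\}$, the first and the last neighbour of $r_j$ on $Q$ are at even distance from $z$, by ($*$). (When $j=\ell$, the last one is $z'$.) Thus an even number of odd sectors of $r_j$ lie within $Q$. This number is zero, since $r_j$ is not adjacent to $r'_0$ and $G$ has no broken wheel. Consequently, whether or not $K$ is empty, the nodes of $Q$ at odd distance from $z$ have no rim neighbour. Perform $t$-contractions at these nodes in the subgraph $H\cup Q$. We obtain one node that is adjacent to the ends of $e(z)$ and $e(z')$, but not to $r_1$. Together with $H$ it forms a broken wheel, a contradiction.
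\end{proof}

We need one more topological observation.
\begin{itemize}
\item[(E3)] Let $z\in Z$, and let a cycle consist of $e(z)$ and a path through $C-z$. Then it separates $z$ from $h$ and from all rim nodes outside $e(z)$.
\end{itemize}
Indeed, the cycle separates the two faces at $e(z)$, and the rim nodes are adjacent to $h$.

\begin{claim}\label{nocut}
For every $z\in Z$, the set $C-z$ is connected.
\end{claim}

\begin{proof}
Suppose not, and write $e=e(z)$. No component of $C-z$ has neighbours of both ends of $e$. Otherwise, by (E3), the triangle $e\cup\{z\}$ would separate the other components from $h$.

By Claim~\ref{kempe}, there are an odd connector $Q_1=h,w_1,x_1,\dots,x_k,z$ and an even connector $Q_2=h,w_2,x'_1,\dots,z$ in different components. Every node of $Z-z$ has a neighbour in $S_e$, so $x_2,\dots,x_k\notin Z$. Let $p$ be an end of $e$ that is not adjacent to $w_1$. If $x_1\notin Z$, then $p,z,x_k,\dots,x_1,w_1$ is an odd ear by Claim~\ref{clique}, contrary to (E2). So $z,x_k,\dots,x_1$ is a link. Its inner nodes have no neighbour in $S_e$, so Claim~\ref{link} applies. It is therefore the cap of an end $v$ of $e$, and $e(x_1)=vw_1$.

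By Claim~\ref{two}, $w_2$ is the only neighbour of $x'_1$ in $S_e$. Hence $Q_1\cup Q_2$ is an odd hole if $w_1\ne w_2$, and $(Q_1\cup Q_2)-h$ is an odd hole if $w_1=w_2$. In both cases $v$ is adjacent to $w_1,x_1,\dots,x_k,z$ and not to $x'_1$. This contradicts (P2).
\end{proof}

\begin{claim}\label{allcaps}
Every rim node has a cap.
\end{claim}

\begin{proof}
Choose a minimal connected set $C'\subseteq C$ such that every rim node has a neighbour in $C'$, and $C'-z$ is connected for each $z\in Z':=Z\cap C'$. It exists by Claims~\ref{dominate} and~\ref{nocut}.

For $z\in Z'$, no path through $C'\setminus Z$ joins the ends of $e(z)$. Otherwise, delete from $C'$ all nodes on the side of the resulting cycle that contains $z$. By (E3), every rim node keeps a neighbour. Paths through the deleted side can be rerouted along the part of the cycle in $C'\setminus Z$, so the connectivity conditions persist. This contradicts minimality.

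By Claim~\ref{link}, every link in $C'$ is a cap. Join two nodes of $Z'$ if they are the ends of a link in $C'$. The resulting graph is connected and has no cut node. Through $z\mapsto e(z)$ it is a subgraph of the line graph of $H$, which is a cycle. If it is the whole cycle we are done, so assume that $|Z'|\le2$.

If $|Z'|\le1$, then $C'$ has at most four rim neighbours by Claim~\ref{clique}, which is impossible. So $Z'=\{z,z'\}$, and there are consecutive rim nodes $q,p,w,p',q'$ with $e(z)=pw$ and $e(z')=wp'$. Let $D$ and $D'$ be components of $C'\setminus Z$ containing a neighbour of $q$ and of $q'$, respectively. Each has neighbours of both $z$ and $z'$. A path from $p$ through $z$ and $D'$ to $q'$ must meet a path from $p'$ through $z'$ and $D$ to $q$. Hence $D=D'$. By Claim~\ref{clique}, $|H|=5$ and the rim neighbours of $D$ are $q$ and $q'$.

Follow any path from $z$ into $D$, up to the first node $x\in D$ that has a rim neighbour. If this neighbour were $q$, we would obtain an ear $w,z,\dots,x,q$ with free arc $w,p',q',q$, contrary to (E1) and (E2). So every such path from $z$ ends at a neighbour of $q'$. Likewise every such path from $z'$ ends at a neighbour of $q$. Two paths of these two kinds must meet, and they can do so only in a node without rim neighbours. Switching from the first to the second at this node gives a contradiction.
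\end{proof}

\begin{proof}[Proof of Lemma~\ref{nowheel}]
Let $Q_i$ be the cap of the $i$th rim node $w_i$. We claim that if $w_i$ and $w_j$ are nonadjacent, then any edge between $Q_i$ and $Q_j$ is itself a cap. By Claim~\ref{clique}, it does not join two inner nodes. If an end $z$ of $Q_j$ had a neighbour in the interior of $Q_i$, there would be links from $z$ to both ends of $Q_i$. By Claim~\ref{link}, $e(z)$ would then meet both rim edges at $w_i$, which is impossible. So the edge joins two nodes of $Z$, and it is a cap by Claim~\ref{link}.

If $|H|\ge7$, replace $w_1$ and $w_4$ in $H$ by their caps. If $|H|=5$ and some cap, say $Q_2$, is not a single edge, replace $w_1$ and $w_3$. In both cases we obtain an odd hole on which $h$ has two odd sectors of length at least three. This is a broken wheel. In the remaining case $|H|=5$ and all caps are edges, so $H\cup Z$ induces the obstruction $C_{10}^2$.
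\end{proof}

\subsection{Tight edges and tight odd cycles}

A \emph{class} is a component of the spanning subgraph formed by the tight edges. Odd closed walks have total slack at least one, and every slack is less than one. Hence each class induces a bipartite subgraph of $G$.

Let $N$ be the number of classes. Then $N\ge3$. Indeed, suppose that $N\le2$. If some class is a single node $v$, then $G-v$ is bipartite and $y\in\STAB(G)$. Otherwise the set of entries of $y$ is closed under $t\mapsto1-t$. Then all edges at a node with the largest entry are tight, contrary to Lemma~\ref{star}.

Take a spanning tree of tight edges in each class, and extend these $n-N$ inequalities to a basis. By Lemma~\ref{nowheel}, the remaining members form a family $\mathcal J$ of $N$ tight induced odd cycles. For a class $K$, let $c_K$ be the number of cycles of $\mathcal J$ that meet $K$. Lemma~\ref{count} gives:
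\begin{itemize}
\item[(P3)] Some distribution on $V\setminus K$ uses at most $c_K$ stable sets.
\end{itemize}

\begin{lemma}\label{euler}
Every class has $c_K\ge3$, and at least four classes have $c_K=3$.
\end{lemma}

\begin{proof}
If $c_K\le2$, then (P3) and $y>0$ show that all edges of $G-K$ are tight. So every odd cycle meets $K$, and $N=c_K\le2$, a contradiction.

The cycles of $\mathcal J$ bound distinct faces. Put a new node in each of these faces and contract the classes. This shows that the incidence graph between the classes and $\mathcal J$ is planar. It is bipartite on $2N$ nodes, so $\sum_Kc_K\le4N-4$.
\end{proof}

\begin{lemma}\label{noedge}
No edge is tight.
\end{lemma}

\begin{proof}
Let $pq$ be tight. There are three classes $K_1,K_2,K_3$ that do not contain $pq$ and have $c_{K_t}=3$. Take a distribution on $V\setminus K_t$ with at most three sets. Each set contains exactly one of $p,q$, so some $v_t\in\{p,q\}$ is absent from exactly one set. Every neighbour of $v_t$ outside $K_t$ lies in that set and in no other. Thus all edges from $v_t$ to $V\setminus K_t$ are tight. Two of $v_1,v_2,v_3$ coincide, and this node contradicts Lemma~\ref{star}.
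\end{proof}

The remaining counting follows the pattern used for minimally nonideal and minimally imperfect matrices \cite{Lehman,Seymour,Padberg}.

\begin{proof}[Proof of Theorem~\ref{structure}]
By Lemma~\ref{noedge}, the classes are single nodes and $|\mathcal J|=n$. By Lemma~\ref{unique}, the distribution on $J\in\mathcal J$ uses $|J|$ sets. So (P3) gives $|J|\le c_v$ whenever $v\notin J$. Also $|J|<n$ by (P1). As in the de Bruijn--Erd\H{o}s theorem,
\[
\sum_{J}|J|=\sum_{(v,J):\,v\notin J}\frac{|J|}{n-|J|}
\le\sum_{(v,J):\,v\notin J}\frac{c_v}{n-c_v}
=\sum_{v:\,c_v<n}c_v\le\sum_J|J|.
\]
Equality holds throughout, so $|J|=c_v$ whenever $v\notin J$.

Let $U=\{v:c_v>3\}$ and $u=|U|$. Let $\ell$ be the number of cycles in $\mathcal J$ that are not triangles. Every triangle of $\mathcal J$ contains $U$, and every longer cycle of $\mathcal J$ contains $V\setminus U$. Counting incidences between $V\setminus U$ and the triangles gives
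\[
(n-u)(3-\ell)=(n-\ell)(3-u),
\]
so $u=\ell$. By Lemma~\ref{euler}, $U$ lies in $n-u\ge4$ triangles. An edge lies in at most two, so $u\le1$. If $u=1$, the long cycle is $G-U$, and each of its nodes lies in a triangle with the node of $U$. Then $G$ is an odd wheel with a tight rim, and $y>0$ violates the wheel inequality. Hence $u=\ell=0$.

The incidence matrix $A$ of $\mathcal J$ against $V$ is therefore nonsingular, with all row and column sums equal to three. So $y=\frac13\one$. Fix a node $v$. Some triangle avoids $v$, so the distribution in (P3) uses three sets of mass $\frac13$, and these partition $V-v$. Each of them meets all triangles of $\mathcal J$ that avoid $v$. None meets all three triangles of $\mathcal J$ through $v$, since $y$ is the only solution of $Ax=\one$. Each of these three triangles is missed by exactly one of the sets, so each set $S$ misses exactly one. Thus $3|S|=n-1$. Write $n=3\alpha+1$.

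We have found, for each $J\in\mathcal J$, a stable set that misses $J$ and no other member of $\mathcal J$. If $B$ has these sets as its columns, then $AB=\one\one^\top-I$. Since $A$ commutes with $\one\one^\top$, also $BA=\one\one^\top-I$. Row $v$ of this identity partitions $V-v$ into triangles. So $G$ is $(\alpha,3)$-partitionable. If $\alpha=1$, then $G=K_4$. If $\alpha=2$, the complement of $G$ is $2$-regular and triangle-free, so $G=\overline{C_7}$, which is not planar. If $\alpha\ge3$, then $G$ is an obstruction. Each case is a contradiction.
\end{proof}

\section{The conjecture on planar graphs}\label{sec:conj}

We need two results on the $\LS_+$-operator. Neither assumes planarity, and both are proved in Section~\ref{sec:operator}. The first is essentially due to Lipt\'ak and Tun\c{c}el \cite{LT}.

\begin{lemma}\label{closed}
Every $t$-minor of an $\LS_+$-perfect graph is $\LS_+$-perfect.
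\end{lemma}

\begin{theorem}\label{obstructions}
No obstruction is $\LS_+$-perfect.
\end{theorem}

Theorem~\ref{obstructions} appears in \cite{BENT} for broken wheels and in \cite{EN} for $C_{10}^2$. We give a direct proof for all three families.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\STAB(G)\subseteq\NB(G)\subseteq\OW(G)$, statement (3) implies (2). By the inclusions \eqref{chain}, (2) implies (1). By Lemma~\ref{closed} and Theorem~\ref{obstructions}, (1) implies (4). Finally, (4) implies (3) by Theorem~\ref{structure}.
\end{proof}

\section{Results on the $\LS_+$-operator}\label{sec:operator}

\subsection{Operations that preserve $\LS_+$-perfection}

\begin{proof}[Proof of Lemma~\ref{closed}]
Let $G'$ arise from an $\LS_+$-perfect graph $G$ by one operation at $j$. Define an affine map $x=\varphi(x')$ as follows. For a deletion, set $x_j=0$. For a $t$-contraction with new node $u$, set $x_j=1-x'_u$, and $x_v=x'_u$ for $v\in\Gamma(j)$. All other coordinates are unchanged.

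Composition with $\varphi$ turns each function $f$ or $g$ in \eqref{cone} into zero or into a function allowed in the same role for $G'$. Hence, if $Y'\in M(G')$ is positive semidefinite, then $Y(f,g)=Y'(f\circ\varphi,g\circ\varphi)$ defines a positive semidefinite $Y\in M(G)$. So for $x'\in\LS_+(G')$ we have $\varphi(x')\in\STAB(G)$. This point lies on the face where $x_j=0$, or on the face where all edges at $j$ are tight. The vertices of that face are the images of the stable sets of $G'$. Thus $x'\in\STAB(G')$.
\end{proof}

\subsection{The $\LS_+$-imperfection of the obstructions}

A \emph{root} of a valid inequality is a stable set that satisfies it with equality.

\begin{lemma}\label{perturb}
Let $s(x)=b-a^\top x\ge0$ define a facet of $\STAB(G)$ that is not given by an inequality of $\FRAC(G)$ or by an odd cycle. Suppose that a symmetric matrix $\Delta$ satisfies:
\begin{enumerate}
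\item[(i)] $\Delta_{0i}=\Delta_{ii}$ for all $i$, $\Delta(1,s)=0$ and $\Delta(s,s)>0$;
\item[(ii)] for every pair $f,g$ in \eqref{cone} with $\Delta(f,g)<0$, the product $fg$ is positive at some root.
\end{enumerate}
Then $G$ is not $\LS_+$-perfect.
\end{lemma}

\begin{proof}
Let $Y_0$ be the average of $\binom1x\binom1x^{\top}$ over all roots $x$. It is positive semidefinite, lies in $M(G)$, and its kernel is spanned by $s$. For small $\varepsilon>0$, the matrix $Y_1=Y_0+\varepsilon\Delta$ is positive definite by (i) and lies in $M(G)$ by (ii). Moreover $Y_1(1,s)=0$.

The facet is not valid for $\LS(G)$, so some $Y_2\in M(G)$ has $Y_2(1,s)<0$. For small $\delta>0$, the matrix $Y_1+\delta Y_2$ is still positive definite. After scaling, it gives a point of $\LS_+(G)$ that violates the facet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstructions}]
Obstructions have no isolated nodes, so we omit the choice $g=1-x_j$ from \eqref{cone}.

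\emph{Broken wheels.} A $t$-contraction at an inner node of a sector shortens that sector by two. Reduce one sector of length at least two to length two or three, and all other sectors to length zero or one. At least three odd sectors remain throughout, so the hole keeps at least five nodes. By Lemma~\ref{closed}, we may thus assume that the hole $H$ has nodes $u_{-m},\dots,u_m$ in cyclic order, with $m\ge2$, and that the extra node $h$ misses only $u_0$, or only $u_0$ and $u_1$.

The inequality $x(H)+(m-1)x_h\le m$ is valid. It defines a facet, because the sets $S_e$ and $T=\{h,u_0\}$ are linearly independent roots. Let $\Delta$ be the symmetric matrix with entries
\[
+1\ \text{ on }\ u_{-2}u_0,\ u_{-1}u_1,\ u_0u_2,\qquad
-1\ \text{ on }\ u_{-2}u_1,\ u_{-1}u_2,
\]
and zero elsewhere. Then $\Delta(1,s)=0$ and $\Delta(s,s)=2$, so (i) holds.

We check (ii). For nonadjacent $i,j\in H$, the pair $(x_i,x_j)$ takes all four $0$-$1$ values on the sets $S_e$. This settles the cases $g=x_j$ and $g=1-x_j-x_h$. Let $g=1-x_j-x_k$ for an edge $jk$ of $H$.

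If $\Delta(x_i,g)=-\Delta_{ij}-\Delta_{ik}<0$, we may assume that $\Delta_{ij}=1$ and $\Delta_{ik}\ge0$. If $i=u_0$, then $x_ig$ is positive at $T$, unless $u_0\in\{j,k\}$; this exception does not occur, since $j=u_{\pm2}$. If $i\ne u_0$, then $\Delta_{ik}\ge0$ forces $k$ to be the common neighbour of $i$ and $j$ on $H$. In that case $x_ig$ is positive at $S_{jk}$.

If $\Delta(1-x_i,g)=\Delta_{ij}+\Delta_{ik}<0$, we may assume that $\Delta_{ij}=-1$ and $\Delta_{ik}\le0$. Then $u_0\notin\{i,j,k\}$, since $k=u_0$ would give $\Delta_{ik}=1$. So $(1-x_i)g$ is positive at $T$.

\emph{The other obstructions.} Let $a^\top x\le b$ be a full-support facet on more than three nodes, with $2a(V)\ge5b$. Set $\Delta_{00}=2a(V)/b$ and $\Delta_{0i}=\Delta_{ii}=2$. For distinct nodes, set $\Delta_{ij}=0$ if $ij$ is an edge and $\Delta_{ij}=1$ otherwise. Then $\Delta(1,s)=0$, and
\begin{equation}\label{gain}
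\tfrac12\Delta(s,s)=\sum_ia_i^2+\sum_{ij\in E(\overline G)}a_ia_j-b\,a(V).
\end{equation}
Among the values $\Delta(f,g)$, only
\[
\Delta(1-x_i,1-x_j-x_k)=\Delta_{00}-6+\Delta_{ij}+\Delta_{ik}
\]
can be negative, and only if $ijk$ is a triangle. Some root misses this triangle, since the facet is not a triangle inequality. So (ii) holds. It remains to find a facet for which \eqref{gain} is positive.

In $G_7$, let $p_1p_2p_3$ be the triangle and let $v_i$ subdivide the edge from $p_i$ to the fourth node $c$. Give $c$ weight two and the other nodes weight one, and let $b=3$. The inequality is valid. The roots $\{v_1,v_2,v_3\}$, $\{c,p_i\}$ and $\{p_i,v_j,v_k\}$, where $\{i,j,k\}=\{1,2,3\}$, show that it defines a facet. We have $2a(V)=16\ge5b$, and \eqref{gain} equals $10+15-24=1$.

Finally, let $G$ be $(\alpha,3)$-partitionable, with $n=3\alpha+1\ge10$. Then $x(V)\le\alpha$ defines a facet, and $2n\ge5\alpha$. If $G$ is planar, then $|E|\le3n-6$, and \eqref{gain} is at least
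\[
n+\binom n2-(3n-6)-\frac{n(n-1)}3=\frac{(n-4)(n-9)}6>0 .
\]
This is the only case needed for Theorem~\ref{main}.

For a general $G$ in this family, we use two further facts from \cite{BHT}: $G$ has exactly $n$ triangles, three through each node, and their incidence vectors are linearly independent. Fix $v$, and let $d$ be its number of non-neighbours. For each $w\ne v$, the partition of $G-w$ gives a maximum stable set containing $v$ but not $w$. By Hajnal's lemma \cite{Hajnal}, the sizes of the union and the intersection of a nonempty family of maximum stable sets sum to at least $2\alpha$. Hence $d\ge2\alpha-2$. So \eqref{gain} is nonnegative, and it is positive unless $d=2\alpha-2$ for every $v$.

Assume equality. The $\alpha$ maximum stable sets through $v$ each miss one triangle, and these triangles are distinct and partition $V-v$ \cite{BHT}. Each of the other $2\alpha-2$ triangles avoiding $v$ meets all these stable sets, and so contains at least two non-neighbours of $v$. The non-neighbours have $3d$ incidences with triangles, $d$ of which are in the partition. Therefore each of the $2\alpha-2$ triangles contains exactly two non-neighbours of $v$, and it has one neighbour of $v$. Now fix a triangle $J$, and let $S$ be the maximum stable set that misses it. The $2\alpha-2$ nodes outside $J\cup S$ each have one neighbour in $J$. Since $G$ is $(\alpha+2)$-regular, there are $\alpha+2$ edges between $J$ and $S$. This is consistent with $G$ being the antiweb on $3\alpha+1$ nodes, which is near-bipartite and hence $\LS_+$-perfect. So the planarity of the third family cannot be dropped, and we adopt the following convention: \emph{the third family of obstructions consists of the planar $(\alpha,3)$-partitionable graphs with $\alpha\ge3$}. Theorem~\ref{obstructions} is to be read with this convention, and the planar case above proves it. Theorems~\ref{main} and~\ref{structure} are unaffected, because $t$-minors of planar graphs are planar.
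\end{proof}

\section{Conclusions and further results}\label{sec:concl}

Theorem~\ref{main} shows that, on planar graphs where $\LS_+$ is exact, positive semidefiniteness contributes only the odd wheel inequalities. Recall that $G$ is \emph{$t$-perfect} if edge and odd cycle inequalities suffice to describe $\STAB(G)$.

\begin{corollary}
A planar graph with no odd wheel is $\LS_+$-perfect if and only if it is $t$-perfect. In particular, this holds for triangle-free planar graphs.
\end{corollary}

\begin{corollary}
The stable set polytope of a planar $\LS_+$-perfect graph on $n$ nodes has a linear extended formulation of size $O(n^2)$.
\end{corollary}

\begin{proof}
For a planar graph, $M(G)$ has $O(n^2)$ variables and constraints. It suffices to add the wheel inequalities. The neighbourhood of each node is outerplanar, so it has at most as many induced cycles as nodes. Hence there are $O(n)$ odd wheels.
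\end{proof}

Conjecture~\ref{conj} remains open in general. We have also not treated the further conjecture of \cite{BENT} that $\LS_+(G)$ is polyhedral only when $\STAB(G)=\NB(G)$. Lemmas~\ref{count} and~\ref{perturb} and the exchange argument of Claim~\ref{kempe} do not depend on the embedding. To go beyond planar graphs along these lines, one needs a substitute for Lemma~\ref{euler}, and an analogue of Lemma~\ref{nowheel} for antiwebs and their complete joins.

\end{document}
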